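# Prohorov's theorem for Wishart matrices and tensors: universality and the exact critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting total variation distance between a Wishart matrix or tensor and its Gaussian counterpart, for every sample size and every non-singular entry law with enough moments. For matrices, four moments suffice. We also show that the sample covariance matrix of an arbitrary isotropic log-concave vector in $\mathbb R^n$ is asymptotically Gaussian in total variation exactly when the sample size is much larger than $n^3$.

## 1. Introduction

Fix $p\ge2$ and a law $\mu$ on $\mathbb R$ with mean $0$ and variance $1$. Let $\xi_1,\dots,\xi_n$ be i.i.d. with law $\mu$, and put
$$N=\binom np,\qquad Y=\Big(\prod_{i\in I}\xi_i\Big)_{I\subset[n],\,|I|=p}\in\mathbb R^N .$$
Let $S_d$ be the sum of $d$ independent copies of $Y$. The *Wishart tensor* is $W_{n,d}=S_d/\sqrt d$. For $p=2$ it is the off-diagonal part of a Wishart matrix. Let $G$ be a standard Gaussian vector in $\mathbb R^N$. The problem is to determine $d_{TV}(W_{n,d},G)$ when $n$ is large.

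### Previous results

* **Gaussian matrices.** The transition occurs at $d\asymp n^3$ (Bubeck–Ding–Eldan–Rácz [3], Jiang–Li [9]). Rácz and Richey [17] computed the limiting distance in the critical window.
* **Non-Gaussian matrices.** Bubeck and Ganguly [4] proved convergence for log-concave $\mu$ and $d\gg n^3\log^2d$. How far log-concavity can be relaxed is posed as an open problem in [16, §3.1].
* **Dependent coordinates.** Mikulincer [13] proved Wasserstein convergence at $d\gg n^{2p-1}$ for unconditional, uniformly log-concave vectors. He left general log-concave vectors open.
* **Tensors.** Following Kunisky, Moore and Wein [12], De and Kunisky [6] recently identified the three threshold scales that appear below. They proved that the distance tends to $1$ below threshold when $\mu$ has six moments. Above threshold they proved convergence, with a rate, for **Gaussian** $\mu$. They expect their argument to extend to certain smooth strongly log-concave laws and to Beta laws.

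### New results

Some smoothness is necessary, since the distance equals $1$ for purely atomic $\mu$. We assume:

**(S)** $\mu\ge\varepsilon\nu$ for some $\varepsilon>0$ and some compactly supported probability measure $\nu$ with $\hat\nu\in L^r(\mathbb R)$ for an integer $r\ge 1$.

Every law with a nonzero absolutely continuous part satisfies (S), with $r=2$. So do some singular laws.

Let $\tau=\mathbb E\xi_1^3$ and $b_p=\sum_{a+b+c=p}\big(\frac{p!}{a!\,b!\,c!}\big)^2-3$. Define $\alpha$, $\sigma_{n,d}$ and $q$ as follows.

| case | $\alpha$ | $\sigma_{n,d}^2$ | $q$ |
|---|---|---|---|
| $p$ even | $3p/2$ | $\dfrac{n^{\alpha}}{6\,((p/2)!)^3\,d}$ | $4$ if $p=2$, otherwise $6$ |
| $p$ odd, $\tau\ne0$ | $(3p-1)/2$ | $\dfrac{\tau^2n^{\alpha}}{6\,(((p-1)/2)!)^3\,d}$ | $6$ |
| $p$ odd, $\tau=0$ | $p$ | $\dfrac{b_p\,n^{2\alpha}}{24\,(p!)^2\,d^2}$ | $4p$ |

**Theorem 1.** *If $\mu$ satisfies (S) and $\mathbb E|\xi_1|^q<\infty$, then*
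$$\lim_{n\to\infty}\ \sup_{d\ge1}\Big|d_{TV}(W_{n,d},G)-\operatorname{erf}\big(\sigma_{n,d}/\sqrt8\big)\Big|=0 .$$
*In particular, the distance tends to $0$ if and only if $d/n^\alpha\to\infty$.*

For $p=2$ this removes both log-concavity and the logarithms from [4]. It also shows that the limit $\operatorname{erf}(1/\sqrt{48c})$ at $d\sim cn^3$ is universal. For $p\ge3$ it gives the convergence expected in [6] for a much larger class of laws. To my knowledge, the critical window for $p\ge3$ is new even for Gaussian entries.

The second result needs no independence. Throughout, $|\cdot|$ is the Euclidean (Hilbert–Schmidt) norm, and *isotropic* means centered with identity covariance.

**Theorem 2.** *(a) Fix $p$ and $\epsilon>0$. Consider a sequence of isotropic vectors $Y\in\mathbb R^N$ whose coordinates are polynomials of degree at most $p$ in a log-concave vector of any dimension. Let $\kappa_3=\mathbb EY^{\otimes3}$. If $d\to\infty$, $d\ge N^{1+\epsilon}$ and $|\kappa_3|^2=O(d)$, then*
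$$d_{TV}(S_d/\sqrt d,G)=\operatorname{erf}\big(|\kappa_3|/\sqrt{48d}\big)+o(1).$$
*In particular, the distance tends to $0$ whenever $d/N^{3/2}\to\infty$.*

*(b) Let $X_1,\dots,X_d$ be i.i.d. isotropic log-concave vectors in $\mathbb R^n$, with $n\to\infty$. Consider the total variation distance between $d^{-1/2}\sum_k(X_kX_k^{\mathsf T}-I)$, diagonal included, and the centered Gaussian matrix with the same covariance. It tends to $0$ if and only if $d/n^3\to\infty$, and to $1$ if and only if $d/n^3\to0$.*

These are limit theorems. We give no rates, and we do not claim that $q$ is minimal.

### Method

We start from the idea of Bally and Caramellino [2]. They split each variable as $\chi U+(1-\chi)V$, with $\chi$ Bernoulli and $U$ smooth. They show that the randomly selected smooth variables are non-degenerate with high probability, and deduce that a small convolution costs little in total variation. They do this for one real polynomial.

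We use splitting in growing dimension, in two ways. It removes a small Gaussian convolution (Lemma 5). On the Fourier side, it shows that the characteristic function of $Y$ is large only near a small set (Proposition 6).

We then compute the smoothed density by exponential tilting and Fourier inversion. This is the classical saddlepoint device; see Katsevich [10] for high-dimensional results when $d\gg N^2$. We need it down to $d=cN$ for every $c>0$.

## 2. Tools and a general criterion

We use the following known results.

**(F1)** If the $\zeta_i$ are i.i.d. and centered with a finite moment of order $r\ge2$, then $\|\sum_{|I|=k}c_I\prod_{i\in I}\zeta_i\|_r\le C|c|$, with $C$ independent of the number of variables. This follows from Burkholder's inequality by induction on $k$.

**(F2)** (Maurey–Pisier.) A locally Lipschitz function $F$ of a standard Gaussian vector satisfies $\|F-\mathbb EF\|_r\le C\sqrt r\,\|\nabla F\|_r$ for $r\ge2$.

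**(F3)** (Chatterjee [5].) A smooth function $F$ of a standard Gaussian vector is within total variation distance $2\sqrt5\,\|\nabla F\|_4\,\big\|\|\nabla^2F\|_{op}\big\|_4/\operatorname{Var}F$ of the normal law with the same mean and variance.

**(F4)** (Nualart–Peccati [15], Nourdin–Peccati–Reinert [14].) Consider unit-variance homogeneous multilinear sums of degree $p$ in i.i.d. standardized variables with a finite third moment. They converge in law to $N(0,1)$ if their symmetric kernels $T$ satisfy $|T\otimes_jT|\to0$ for $1\le j<p$. Here $\otimes_j$ contracts $j$ indices.

**(F5)** If $f$ is a polynomial of degree at most $p$ in a log-concave vector, then $\|f\|_r\le C_{p,r}\|f\|_2$ and $|\mathbb Ee^{if}|\le C_p(\operatorname{Var}f)^{-1/(2p)}$. The first bound is classical; see [11, Theorem 1.2]. The second is Kosov's theorem [11, Theorem 5.1], applied to sine and cosine.

Write $\|T\|_{(j)}$ for the operator norm of a symmetric tensor viewed as a matrix with $j$ row indices. Then $|T\otimes_jT|\le\|T\|_{(j)}|T|$.

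In this section and the next, $Y\in\mathbb R^N$ is any sequence of isotropic vectors, $d\to\infty$, and $0<\eta\le1$. Let $\phi(s)=\mathbb Ee^{is\cdot Y}$, let $\kappa_3,\kappa_4$ be the cumulant tensors of $Y$, and put
$$\sigma^2=\frac{|\kappa_3|^2}{6d}+\frac{|\kappa_4|^2}{24d^2}.$$
We assume the following, with a constant $K\ge1$.

* **(A1)** $\mathbb E(u\cdot Y)^4\le K$ for unit $u$, and $\mathbb E[|Y|^4;|Y|^2>Kd]=o(d)$.
* **(A2)** $\limsup\sup_{|s|\ge\delta}|\phi(s)|<1$ for each $\delta>0$.
* **(A3)** $\int|\phi(s)|^me^{-\eta^2|s|^2/2}ds\le(K/N)^{N/2}$ for some positive integer $m\le\min(d/4,KN)$.

*Regime I* means $d/N\to\infty$. *Regime II* means that $d\asymp N$, $\eta=N^{-2}$, $\kappa_3=0$, and the following hold.

* **(B1)** $\mathbb E|u\cdot Y|^5\le K$ for unit $u$, and $\sup_{|\Gamma|\le1}\operatorname{Var}(Y^{\mathsf T}\Gamma Y)=o(N)$.
* **(B2)** For each $\lambda>0$, the set $\{|s|\le2N^3:|\phi(s)|\ge\lambda\}$ is covered by $e^{o(N)}$ balls of bounded radius.
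* **(B3)** There is a set $\mathcal D$ of $e^{o(N)}$ vectors in the unit ball such that, with $\|u\|_*=\max_{v\in\mathcal D}|u\cdot v|$, for each $\rho$,
$$\lim_{\delta\to0}\limsup\ \sup_{|u|\le\rho,\ \|u\|_*\le\delta}\big|\phi(u)-e^{-|u|^2/2}\big|=0 .$$

**Theorem 3.** *Assume (A1)–(A3), one of the two regimes, and $\sigma=O(1)$. With $G$ independent of $S_d$,*
$$d_{TV}\big((S_d+\eta G)/\sqrt d,\ G\big)=\operatorname{erf}(\sigma/\sqrt8)+o(1).$$

## 3. Proof of Theorem 3

We pass to subsequences freely, so we may assume that $\sigma$ converges. Products $z\cdot z'$ of complex vectors are bilinear.

### Step 1. The likelihood ratio

Let $A=\{|Y|^2\le Kd\}$ and $M(z)=\mathbb E[e^{z\cdot Y};A]$. Let $f$ be the density of $(S_d+\eta G)/\sqrt d$ restricted to the event that every summand satisfies $A$. By (A1), the discarded mass is at most $d\,\mathbb P(A^c)=o(1)$.

Let $\gamma$ be the standard Gaussian density, and let $w,t$ be independent standard Gaussian vectors. Write
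$$\theta=w/\sqrt d,\quad s=t/\sqrt d,\quad z=\theta+is,\quad g=d\,\big(M(z)-e^{z\cdot z/2}\big).$$
Fourier inversion of the Schwartz function $x\mapsto e^{w\cdot x}f(x)$ at $x=w$ gives
$$e^{|w|^2}f(w)=(2\pi)^{-N}\int e^{-it\cdot w}M(z)^de^{\eta^2z\cdot z/2}\,dt .$$
Since $d\,z\cdot z=|w|^2-|t|^2+2iw\cdot t$, this says that
$$\frac{f(w)}{\gamma(w)}=\mathbb E_t\Lambda,\qquad \Lambda=\Big(1+\frac gd\,e^{-z\cdot z/2}\Big)^de^{\eta^2z\cdot z/2}.\tag{1}$$

### Step 2. The main term

Put $P=d\big(\langle\kappa_3,z^{\otimes3}\rangle/6+\langle\kappa_4,z^{\otimes4}\rangle/24\big)$. With derivatives taken in $t$, we claim that
$$\mathbb E|\nabla^j(g-P)|^2\to0\qquad(j=0,1,2).\tag{2}$$

Homogeneous holomorphic polynomials in $z$ of different degrees are orthogonal. For a symmetric $k$-tensor $T$,
$$\mathbb E\big|d\,\langle T,z^{\otimes k}\rangle/k!\big|^2=2^kd^{2-k}|T|^2/k! ,$$
and each derivative multiplies this by at most $k/2$. In particular $\mathbb E|P|^2+\mathbb E|\nabla P|^2=O(1)$. Now expand $g-P$ in powers of $z$.

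For $k\le4$ the coefficient tensor is $-\mathbb E[Y^{\otimes k};A^c]$, and
$$d^{1-k/2}\,\mathbb E[|Y|^k;A^c]\le d^{-1}\mathbb E[|Y|^4;A^c]\to0 .$$

For $k\ge5$ it is $\mathbb E[Y^{\otimes k};A]-\mathbb EG^{\otimes k}$. Let $(Y',A')$ be an independent copy of $(Y,A)$. Take $r=4$ in Regime I and $r=5$ in Regime II. Then $\mathbb E|Y\cdot Y'|^r\le K\,\mathbb E|Y|^r\le K^2N^{r/2}$, so
$$d^{2-k}\big|\mathbb E[Y^{\otimes k};A]\big|^2=d^{2-k}\,\mathbb E[(Y\cdot Y')^k;A\cap A']\le K^{k+2}N^{r/2}d^{2-r}.$$
In both regimes $N^{r/2}d^{2-r}\to0$. The Gaussian terms are $d(z\cdot z/2)^l/l!$ with $l\ge3$. Their squared norms are
$$d^2(2/d^2)^l\,N(N+2)\cdots(N+2l-2)/l!\le d^2(4N/d^2)^l .$$
Summing these bounds proves (2).

Since $\mathbb E|z\cdot z|^2=8N/d^2\to0$, (1) and (2) give
$$\Lambda-e^P\to0\quad\text{in probability}.\tag{3}$$

### Step 3. A central limit theorem for $P$

We first show that
$$\mathbb E\|\nabla^2P\|_{op}^4\to0.\tag{4}$$
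In Regime I this follows from $\|\nabla^2P\|_{op}\le C(|z|+|z|^2)$, a consequence of (A1).

In Regime II, use the identity
$$\kappa_4(\Gamma,\Gamma')=\operatorname{Cov}(Y^{\mathsf T}\Gamma Y,Y^{\mathsf T}\Gamma'Y)-2\langle\Gamma,\Gamma'\rangle$$
for symmetric matrices $\Gamma,\Gamma'$. By (B1), $\|\kappa_4\|_{(2)}=o(N)$. By (A1), (B1) and Cauchy–Schwarz, $|\kappa_4(u,v,\cdot,\cdot)|=o(\sqrt N)$ uniformly over unit $u,v$. Summing squares over a basis of vectors $v$ gives $\|\kappa_4\|_{(1)}=o(N)$.

Thus $T=\kappa_4/d$ satisfies $|T|=O(1)$ and $\|T\|_{(j)}\to0$ for $j=1,2,3$. Let $Q=\nabla^2P$. Wick's formula writes $\mathbb E\operatorname{tr}(Q\bar QQ\bar Q)$ as a bounded linear combination of complete contractions of four copies of $T$. No copy is contracted with itself, because $\mathbb Ezz^{\mathsf T}=0$. The first two copies share $j\in\{1,2,3\}$ indices, and so do the last two. Each contraction is therefore at most $|T\otimes_jT|^2=o(1)$ in absolute value. This proves (4).

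Let $H(w)=\mathbb E_tP$ and $P_1=P-H$. Averaging over $t$ turns monomials in $w+it$ into Hermite polynomials in $w$. Hence $H$ is real and centered, with variance $\sigma^2$. Rotation invariance of $z$ gives $\mathbb EP^2=0$, so $\mathbb EP_1^2=-\sigma^2$.

Let $t'$ be an independent copy of $t$. The three variables $H(w)$, $P_1(w,t)$, $P_1(w,t')$, viewed as real vectors, are mutually uncorrelated. Pass to a subsequence along which their covariances converge. Apply (F3) to each real linear combination with nonzero limiting variance, using (4) and Gaussian hypercontractivity for $\nabla P$. The three variables converge jointly to independent Gaussians.

Thus $H$ is asymptotically $N(0,\sigma^2)$. Also $\operatorname{Var}_w\mathbb E_tb(P_1)\to0$ for every bounded continuous $b$. So the conditional law of $P_1$ given $w$ converges in probability to that of a centered complex Gaussian $Z$, with
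$$\mathbb Ee^Z=e^{\mathbb EZ^2/2}=\lim e^{-\sigma^2/2}.$$

It remains to prove that
$$\mathbb E_t\Lambda-e^{H(w)-\sigma^2/2}\to0\quad\text{in probability}.\tag{5}$$
Indeed, the distance in Theorem 3 is $\mathbb E_w(1-f/\gamma)_++o(1)$. By (1) and (5), this equals $d_{TV}(N(0,1),N(\sigma,1))+o(1)=\operatorname{erf}(\sigma/\sqrt8)+o(1)$.

### Step 4. Fixing $w$

The following functions of $w$ are tight:
$$|w|^2/N,\qquad M(4\theta),\qquad H(w),\qquad \mathbb E_t(|g|+|\nabla g|).$$
For the second, note that $\mathbb E_wM(4\theta)\le e^{8K}$. The following tend to zero in probability:

* $\mathbb E_t\|\nabla^2g\|_{op}$ and $\mathbb E_t\min(1,|\Lambda-e^P|)$;
* the Prohorov distance between the laws of $P_1(w,\cdot)$ and $Z$;
* in Regime II, $\|\theta\|_*$, whose mean is at most $\sqrt{2\log(2|\mathcal D|)/d}$.

It therefore suffices to prove the convergence in (5) along each deterministic sequence $w$ for which the first group is bounded and the second tends to zero. Fix such a sequence. Constants may depend on it.

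By Hölder's inequality, (A1) and the bound on $M(4\theta)$, the third derivatives of $g$ in unit directions are $O(d^{-1/2})$, uniformly in $t$. Apply (F2) successively to $|g|$, $|\nabla g|$ and $\|\nabla^2g\|_{op}$, as in [1]. Uniformly in $r\ge2$,
$$\|g\|_{L^r(t)}\le C\big(\sqrt r+o(1)\,r+r^{3/2}d^{-1/2}\big).$$

Choose $C_0$ with $\mathbb P_t(|s|>C_0)\le e^{-d}$, and put $C_1=e^{C_0^2/2}$. Markov's inequality with $r=3C_1x$ gives constants $x_0,\epsilon_0>0$ such that eventually
$$\mathbb P_t(|g|>x)\le e^{-3C_1x}\qquad(x_0\le x\le\epsilon_0d).$$
Let $\Omega=\{s:|s|\le C_0,\ |g|\le\epsilon_0d\}$. For some $c_0>0$,
$$\mathbb P_t(s\notin\Omega)\le e^{-c_0d}.\tag{6}$$
On $\Omega$ we have $|\Lambda|\le Ce^{C_1|g|}$, so $\Lambda1_\Omega$ is bounded in $L^2(t)$. Also $e^{-H}\Lambda1_\Omega$ converges in law to $e^Z$. Hence $\mathbb E_t[\Lambda1_\Omega]-e^{H-\sigma^2/2}\to0$.

To treat the complement, define
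$$h=1_Ae^{\theta\cdot Y-|\theta|^2/2},\qquad\psi(s)=\mathbb E[he^{is\cdot Y}],\qquad \mathcal I(E)=\Big(\frac d{2\pi}\Big)^{N/2}\int_E|\psi(s)|^de^{-\eta^2|s|^2/2}ds .$$
By (1), $\mathbb E_t[|\Lambda|1_{\Omega^c}]\le C\,\mathcal I(\Omega^c)$. It remains only to show that
$$\mathcal I(\Omega^c)\to0.\tag{7}$$

### Step 5. Bounds on $\psi$, and Regime I

We have $\|h\|_4=O(1)$. Uniform integrability then gives $\mathbb Eh\to1$. In Regime I this is because $|\theta|\to0$. In Regime II it is because $\theta\cdot Y$ is asymptotically $N(0,|\theta|^2)$, by (B3).

Next,
$$\limsup\sup_{|s|\ge\delta}|\psi(s)|<1\qquad\text{for each }\delta>0.\tag{8}$$
To see this, write $|\psi(s)|=\mathbb Eh-\mathbb E[h(1-\cos(s\cdot Y-x))]$ for a suitable phase $x$. By (A2), $\mathbb E[1-\cos(s\cdot Y-x)]\ge c>0$. By Chebyshev's inequality, $h\ge c'>0$ outside an event of probability $c/4$. The subtracted term is therefore at least $cc'/2$.

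Let $k_\eta$ be the density of $\eta G$, and let $h_m$ be the product of the weights $h$ of the summands of $S_m$. Primes denote independent copies. Using $2h_mh_m'\le h_m^2+h_m'^2$ and then (A3),
$$\begin{aligned}\int|\psi|^{2m}e^{-\eta^2|s|^2/2}ds&=(2\pi)^N\,\mathbb E[h_mh_m'k_\eta(S_m-S_m')]\\&\le(2\pi)^N\|h\|_2^{2m}\sup_x\mathbb Ek_\eta(x-S_m)\le(C/N)^{N/2}.\end{aligned}$$
Since $d-2m\ge d/2$, it follows that
$$\mathcal I(\{|\psi|\le\lambda\})\le\lambda^{d/2}(Cd/N)^{N/2}\qquad(0<\lambda<1).\tag{9}$$

In Regime I, $(Cd/N)^{N/2}=e^{o(d)}$. So (8) and (9) give $\mathcal I(\{|s|\ge\delta\})\to0$ for every $\delta>0$. For $|s|\le\delta\le1$ we have $|g|/d\le C\delta+o(1)$, so a small fixed ball lies in $\Omega$. This proves (7) in Regime I.

### Step 6. Regime II

By (9), we can fix $\lambda>0$ with $\mathcal I(\{|\psi|\le\lambda\})\to0$. The factor $e^{-\eta^2|s|^2/2}$ gives $\mathcal I(\{|s|>N^3\})\le e^{-N^2/4+O(N\log N)}$. We are left with
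$$\mathcal S=\{|s|\le N^3:|\psi(s)|>\lambda\}.$$

This set is covered by $e^{o(N)}$ balls of some fixed radius $\rho\ge1$. Indeed, cutting off the exponential gives a fixed $F\in C_c^\infty(\mathbb R)$ with $\|h-e^{-|\theta|^2/2}F(\theta\cdot Y)\|_1\le\lambda/2$ eventually. Write $F(y)=\int\tilde F(x)e^{ixy}dx$ with $\tilde F$ integrable. For $s\in\mathcal S$,
$$\int|\tilde F(x)|\,|\phi(s+x\theta)|\,dx\ge\lambda/2 .$$
Hence $|\phi(s+x\theta)|\ge\lambda'$ for some bounded $x$ and a fixed $\lambda'>0$. Now apply (B2).

The next lemma uses an energy-decrement argument in the style of Frieze and Kannan [7].

**Lemma 4.** *For every $\epsilon>0$ there is a set $\mathcal A$ of $e^{o(N)}$ points such that each $s\in\mathcal S$ has some $a\in\mathcal A$ with*
$$|s-a|\le\rho,\qquad|\psi(s)|\le e^\epsilon|\psi(a)|\,e^{-|s-a|^2/2}.$$

*Proof.* Let $b=\lambda(1-e^{-\epsilon})$. Fix $\beta\in(0,1)$ with $5\beta\|h\|_2^2\le b^2/2$. By (B3), choose $0<\delta\le\beta/\rho$ such that eventually $|\phi(u)-e^{-|u|^2/2}|\le\beta$ whenever $|u|\le2\rho$ and $\|u\|_*\le2\delta$.

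Call $u$ *regular* if $|u|\le\rho$ and $\|u\|_*\le\delta$. Put $e_u=e^{iu\cdot Y}-e^{-|u|^2/2}$. For regular $u,v$ with $|u\cdot v|\le\beta$, expanding the product gives
$$|\mathbb Ee_u\bar e_v|\le3\beta+|e^{u\cdot v}-1|\le5\beta .$$
Call a regular $u$ *bad for $a$* if
$$\big|\psi(a+u)-\psi(a)e^{-|u|^2/2}\big|=\big|\mathbb E[he^{ia\cdot Y}e_u]\big|>b .$$
Suppose $u_1,\dots,u_k$ are bad for $a$, repetitions allowed, and $|u_i\cdot u_j|\le\beta$ for $i\ne j$. Aligning phases and applying Cauchy–Schwarz gives $k^2b^2\le\|h\|_2^2(4k+5\beta k^2)$. Thus $k\le8\|h\|_2^2/b^2$.

For each $a$, fix a maximal such list $\mathcal F(a)$. Every $u$ that is bad for $a$ satisfies $|u\cdot v|>\beta$ for some $v\in\mathcal F(a)$.

Given $s\in\mathcal S$, start at the center $a$ of a covering ball containing $s$. If $u=s-a$ is not regular, or is bad for $a$, there is a vector $v\in\pm\mathcal D\cup\pm\rho^{-1}\mathcal F(a)$ with $u\cdot v>\delta$. Replace $a$ by $a+\delta v$. Since $|v|\le1$, this decreases $|s-a|^2$ by at least $\delta^2$.

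The process stops within $\rho^2/\delta^2$ steps, each with $e^{o(N)}$ choices. So there are $e^{o(N)}$ possible endpoints. At the endpoint, $|\psi(s)|-b\le|\psi(a)|e^{-|s-a|^2/2}$. Finally, $|\psi(s)|-b\ge e^{-\epsilon}|\psi(s)|$ on $\mathcal S$. ∎

Choose $\delta_1>0$ with $\rho\delta_1+\delta_1^2\le c_0/4$, where $c_0$ is from (6). By (8), $|\psi(a)|\le e^{-c_1}$ for $|a|\ge\delta_1$, for some $c_1>0$. Apply Lemma 4 with $\epsilon=\min(c_0,c_1)/4$.

The points $s$ assigned to some $a$ with $|a|\ge\delta_1$ contribute at most $e^{o(N)}e^{(\epsilon-c_1)d}\to0$ to $\mathcal I$, by Gaussian integration.

For the other points of $\mathcal S$, we have $|s|^2-|s-a|^2\le2\rho\delta_1+\delta_1^2$ and $|\psi(a)|\le1+o(1)$. Hence
$$|\psi(s)|\le e^{c_0/2+o(1)}e^{-|s|^2/2}.$$
By (6), those outside $\Omega$ contribute at most $e^{-c_0d/2+o(d)}\to0$. This proves (7), and Theorem 3. ∎

## 4. Two consequences of splitting

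We return to the Wishart tensor, and assume (S) and four moments. Since $\hat\nu$ is uniformly continuous and lies in $L^r$, it vanishes at infinity. Consequently $\sup_{|x|\ge\delta}|\hat\nu(x)|<1$ for every $\delta>0$.

### Removing the convolution

**Lemma 5.** *If $d\ge aN$ for a fixed $a>0$, then $d_{TV}(S_d,S_d+N^{-2}G)\to0$.*

*Proof.* It suffices to treat $S_m$ with $m=\lfloor aN\rfloor$. We show, for each coordinate vector $e_I$, that
$$d_{TV}(S_m,S_m+xe_I)\le C|x|+CN^{-2}.\tag{10}$$
Summing (10) over the coordinates and averaging over $G$ then gives the bound $C/N$.

Fix $i\in I$. Split the $i$-th variable of the $k$-th sample as $\chi_kU_k+(1-\chi_k)V_k$, where the three variables are independent, $\chi_k$ is Bernoulli$(\varepsilon)$ and $U_k\sim\nu$. Condition on everything except the $U_k$. Then $S_m$ is a translate of $\sum_kU_ka_k$, where
$$a_k=\chi_k\Big(\prod_{j\in J\setminus\{i\}}\xi_j^{(k)}\Big)_{J\ni i}.$$
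These vectors lie in a coordinate subspace that contains $e_I$ and has dimension $N_1=\binom{n-1}{p-1}$. Note that $N_1\log n=o(m)$.

By (F1) and the Paley–Zygmund inequality, $\mathbb P(|a_k\cdot u|\ge\frac12)\ge3c>0$ for every unit $u$ in this subspace. The sets $\{y:|y\cdot u|\ge\frac12\}$ are unions of two half-spaces, so they cut out at most $m^{CN_1}=e^{o(m)}$ subsets of any $m$ points. Also $\mathbb E\sum_k|a_k|\le CN^{3/2}$. By the Vapnik–Chervonenkis and Markov inequalities, the following hold with probability $1-O(N^{-2})$:

* for every unit $u$, at least $2cm$ indices $k$ satisfy $|a_k\cdot u|\ge\frac12$;
* $\sum_k|a_k|\le N^4$.

On this event, greedily select $r$ disjoint bases among the $a_k$, each vector being at distance at least $\frac12$ from the span of its predecessors in its basis. This is possible because $rN_1<cm$. Each basis has determinant at least $2^{-N_1}$ in absolute value. By Hölder's inequality,
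$$\int\prod_{k\text{ selected}}|\hat\nu(a_k\cdot s)|\,ds\le(2\|\hat\nu\|_r^r)^{N_1}.$$
If $|s|\ge1$, at least $cm$ unselected indices satisfy $|a_k\cdot s|\ge\frac12$. Hence $\sum_kU_ka_k$ has a density $f$ with $\int_{|s|\ge1}|\hat f|\le e^{-c'm}$.

Fix a Schwartz function on $\mathbb R$ whose Fourier transform takes values in $[0,1]$ and equals $1$ on $[-1,1]$. Let $f_0$ be the convolution of $f$ with this function in the direction $e_I$. Then
$$\|f-f_0\|_\infty\le e^{-c'm},\qquad\|f_0(\cdot+xe_I)-f_0\|_1\le C|x| .$$
For $|x|\le1$, the function $f(\cdot+xe_I)-f$ is supported in a ball of radius $CN^4$, whose volume is $e^{o(m)}$. Its $L^1$ norm is therefore at most $C|x|+e^{-c'm/2}$. This proves (10), which is trivial for $|x|>1$. ∎

### Where the characteristic function is large

**Proposition 6.** *(i) $|\phi(s)|\le1-c\min(|s|^2,1)$ for all $s$.*

*(ii) Fix $B$. For large $n$ and $n^{-B}\le\lambda\le\frac12$, the set $\{|s|\le n^B:|\phi(s)|\ge\lambda\}$ is covered by $\exp(n^{p-1}\log^Cn)$ sets of diameter at most $C\sqrt{\log(1/\lambda)}$. Here $C=C(p,B,\mu)$.*

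*Proof.* **Decoupling and splitting.** By (S) and the variance assumption, there is $\beta\in(0,1)$ with
$$|\hat\mu(x)|^2\le1-\beta\min(x^2,1)\le1-\beta+\beta e^{-x^2/2}.\tag{11}$$
The right side is the characteristic function of a standard Gaussian multiplied by an independent Bernoulli$(\beta)$ variable $\chi$. Let $y,y^1,y^2,\dots\in\mathbb R^n$ have independent coordinates with this law. For a $k$-tensor $T$, put
$$\Phi_k(T)=\mathbb E\exp\big(iT(y^1,\dots,y^k)\big)\in[0,1].$$

Color $[n]$ with $p$ colors. Let $T(s)$ be the $p$-tensor whose $(i_1,\dots,i_p)$ entry is $s_{\{i_1,\dots,i_p\}}$ if each $i_j$ has color $j$, and $0$ otherwise. Apply Cauchy–Schwarz to $\phi(s)$ once for each color class; this is the box-norm inequality, see [8]. The resulting alternating sum removes every monomial that misses a color. Thus
$$|\phi(s)|^{2^p}\le\mathbb E\exp\big(iT(s)(x^1,\dots,x^p)\big),$$
where all coordinates of the $x^j$ are independent copies of $\xi_1-\xi_2$. The phase is linear in each $x^j$, so (11) lets us replace the $x^j$ by the $y^j$ one at a time:
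$$|\phi(s)|^{2^p}\le\Phi_p(T(s)).\tag{12}$$

Take $L=\lceil C\log n\rceil$ independent uniform colorings. By Hoeffding's inequality and a union bound, they can be chosen so that every $p$-set receives all $p$ colors in at least $cL$ of them. The corresponding linear maps $T_1,\dots,T_L$ satisfy
$$|T_l(s)|\le|s|,\qquad\frac1L\sum_l|T_l(s)|^2\ge c|s|^2.\tag{13}$$

**Proof of (i).** Condition on $y^2,\dots,y^p$ and on the Bernoulli variables of $y^1$. Then $T(y^1,\dots,y^p)$ is a centered Gaussian with some variance $V$. We have $\mathbb EV=\beta^p|T|^2$, and $\mathbb EV^2\le C|T|^4$ by (F1). Paley–Zygmund gives $\Phi_p(T)=\mathbb Ee^{-V/2}\le1-c\min(|T|^2,1)$. Now use (12) and (13).

**Proof of (ii).** We prove the following by induction on $k$, for every fixed $B$.

*Claim. For $n^{-B}\le\lambda\le\frac12$, the set $\mathcal L_k(\lambda,B)=\{|T|\le n^B:\Phi_k(T)\ge\lambda\}$ is covered by $\exp(n^{k-1}\log^Cn)$ sets of diameter at most $C\sqrt{\log(1/\lambda)}$.*

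This implies (ii). Classify $s$ according to the covering sets of $\mathcal L_p(\lambda^{2^p},2^pB)$ that contain $T_1(s),\dots,T_L(s)$, and apply (13) to differences.

For $k=1$, we have $\Phi_1(v)\le\exp(-c\sum_i\min(v_i^2,1))$. So at most $C\log(1/\lambda)$ coordinates of $v\in\mathcal L_1$ exceed $1$ in absolute value, and the others have total squared norm at most $C\log(1/\lambda)$. Classify $v$ by the positions and integer parts of its large coordinates. There are at most $\exp(C\log^2n)$ classes.

For $k\ge2$, put $\ell=\lceil\log^2n\rceil$ and $m=n\ell$. Let $Z$ be the $n\times m$ matrix whose columns $y_1,\dots,y_m$ are independent copies of $y$. Call $Z$ *good* if $|Z|\le n^2$ and $ZZ^{\mathsf T}/m$ has fewer than $\ell$ eigenvalues below $\beta/16$. We first show that
$$\mathbb P(Z\text{ is not good})\le e^{-cm\ell}.\tag{14}$$
If $U$ is an $\ell\times n$ matrix with orthonormal rows, then
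$$\mathbb Ee^{-|Uy|^2/2}=\mathbb E\det\big(I+U\operatorname{diag}(\chi)U^{\mathsf T}\big)^{-1/2}\le\mathbb Ee^{-\frac14\sum_i\chi_i|Ue_i|^2}\le e^{-\beta\ell/8}.$$
Hence $\mathbb P(|UZ|^2\le\beta m\ell/8)\le e^{-\beta m\ell/16}$. These matrices $U$ have an $n^{-2}$-net of size $e^{Cn\ell\log n}=e^{o(m\ell)}$. Also $\mathbb P(|Z|>n^2)\le2^{nm/2}e^{-n^4/4}$. So, outside an event of probability $e^{-cm\ell}$, we have $|Z|\le n^2$ and $|UZ|^2\ge\beta m\ell/16$ for all $U$. This proves (14).

Let $\mathcal P$ be a maximal $C_2\sqrt{\log(1/\lambda)}$-separated subset of $\mathcal L_k(\lambda,B)$. Write $Ty$ for contraction in the last index. For $T\in\mathcal P$, the identity $\Phi_k(T)=\mathbb E\Phi_{k-1}(Ty)$ gives $\mathbb P(\Phi_{k-1}(Ty)\ge\lambda/2)\ge\lambda/2$. By (14), with probability at least $\frac12(\lambda/2)^m$, the matrix $Z$ is good and
$$Ty_j\in\mathcal L_{k-1}(\lambda/2,B+2)\quad\text{for all }j\le m.\tag{15}$$
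By averaging, there is one good $Z$ for which (15) holds for at least $\frac12(\lambda/2)^m|\mathcal P|$ elements $T\in\mathcal P$.

Fix this $Z$. Let $E$ be the span of the eigenvectors of $ZZ^{\mathsf T}/m$ with eigenvalue below $\beta/16$. Label each such $T$ by the covering sets containing $Ty_1,\dots,Ty_m$, and by a nearest point to $T|_E$ in a $1$-net of the ball of radius $n^B$. The logarithm of the number of labels is at most
$$m\,n^{k-2}\log^Cn+C\ell n^{k-1}\log n .$$
If $T$ and $T'$ have the same label, then
$$|T-T'|^2\le4+\frac{16}{\beta m}\sum_j|(T-T')y_j|^2\le C\log(1/\lambda).$$
For large $C_2$ this forces $T=T'$. Therefore $|\mathcal P|$ is at most $2(2/\lambda)^m$ times the number of labels, which is at most $\exp(n^{k-1}\log^{C'}n)$. Maximality of $\mathcal P$ gives the required cover. ∎

## 5. Proof of Theorem 1

It suffices to treat sequences $d=d(n)$ along which $\sigma_{n,d}$ converges in $[0,\infty]$. First suppose the limit is finite. Then $d\ge cn^\alpha\ge4aN$ for some constants $a,c>0$. We apply Theorem 3 with $\eta=N^{-2}$.

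**Cumulants.** The entries of $\kappa_3$ and $\kappa_4$ are bounded. An entry vanishes if some index belongs to exactly one of its sets. The leading contributions come from the configurations with the most distinct indices.

* For even $p$, the leading triples cover every index twice. There are $(1+o(1))n^{3p/2}/((p/2)!)^3$ of them, each with entry $1$.
* For odd $p$, a nonzero entry of $\kappa_3$ needs an index covered three times. So $\kappa_3=0$ if $\tau=0$. Otherwise the leading triples have exactly one such index. There are $(1+o(1))n^{(3p-1)/2}/(((p-1)/2)!)^3$ of them, each with entry $\tau$.
* The leading quadruples cover every index twice. Complementary pairs of sets then have equal intersection sizes $i,j,k$, with $i+j+k=p$. There are $(1+o(1))n^{2p}/(i!\,j!\,k!)^2$ quadruples of each type. The cumulant is $1$, except for the three types in which one size equals $p$, where it is $0$. Hence $|\kappa_4|^2\sim b_pn^{2p}/(p!)^2$.

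Thus $\sigma=\sigma_{n,d}+o(1)$.

**(A1).** The bound on marginals is (F1). Put $r=q/2$ and $\zeta_i=\xi_i^2-1$, and let $e_j$ be the $j$-th elementary symmetric polynomial. Then
$$|Y|^2-N=\sum_{j=1}^p\binom{n-j}{p-j}e_j(\zeta).$$
By (F1), $R=(|Y|^2-N)/n^{p-1/2}$ is a bounded multiple of $n^{-1/2}\sum_i\zeta_i$ plus a term tending to $0$ in $L^r$. So $|R|^r$ is uniformly integrable, by convergence of moments in the classical central limit theorem. Choose $K$ with $Kd\ge2N$. Then
$$d^{-1}\mathbb E[|Y|^4;|Y|^2>Kd]\le Cd^{1-r}n^{(p-1/2)r}\,\mathbb E[|R|^r;|R|>c\sqrt n]\to0,$$
because $\alpha(r-1)\ge(p-\frac12)r$ in every case of the table.

**(A2)** is Proposition 6(i).

**(A3).** Take $m=\lfloor aN\rfloor$ and a large constant $B$. The region $|s|>N^3$ contributes at most $e^{-N^2/4+O(N\log N)}$. The region $|\phi|\le2n^{-B}$ contributes at most $(2n^{-B})^m(2\pi N^4)^{N/2}\le N^{-N/2}$. Split the rest into the sets where $2^{-j}<|\phi|\le2^{1-j}$. By Proposition 6(ii), they contribute at most
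$$e^{o(N)}\sum_{j\ge1}2^{-(j-1)m}(Cj/N)^{N/2}\le(C'/N)^{N/2}.$$

After passing to a subsequence, either $d/N\to\infty$ or $d\asymp N$. The latter happens only when $p$ is odd and $\tau=0$, so that $\kappa_3=0$. In that case we check the remaining hypotheses.

**(B1).** The fifth moments are bounded by (F1). Suppose $\operatorname{Cov}(Y_IY_J,Y_{I'}Y_{J'})\ne0$. Then $I'\cup J'$ meets $I\cup J$, and each of its indices outside $I\cup J$ lies in $I'\cap J'$. There are thus at most $p-1$ such new indices. Every row of this covariance matrix has $O(n^{p-1})$ nonzero entries, all bounded. Its operator norm is therefore $O(n^{p-1})=o(N)$.

**(B2)** follows from Proposition 6(ii).

**(B3).** Extend $u\in\mathbb R^N$ to a symmetric $p$-tensor $\tilde u$ that vanishes on the diagonals. For $1\le j<p$, let $x$ and $x'$ range over $\frac14$-nets of the unit spheres of $\mathbb R^{n^j}$ and $\mathbb R^{n^{p-j}}$. Let $\mathcal D$ consist of the vectors representing the functionals $u\mapsto\langle\tilde u,x\otimes x'\rangle/\sqrt{p!}$. These lie in the unit ball, $\log|\mathcal D|=O(n^{p-1})$, and $\|\tilde u\|_{(j)}\le C\|u\|_*$. So if $|u|$ is bounded and $\|u\|_*\to0$, all contractions of $\tilde u$ tend to zero. Now (F4) gives (B3).

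Theorem 3 and Lemma 5 prove the assertion when $\sigma_{n,d}$ is bounded.

Finally suppose $\sigma_{n,d}\to\infty$, that is, $d=o(n^\alpha)$. If $d$ is bounded, $W_{n,d}$ lies in a polynomial image of $\mathbb R^{nd}$. This is a null set once $nd<N$, so the distance is $1$. If $d\to\infty$, fix $L$ and keep only the first $n'=\lfloor(Ld)^{1/\alpha}\rfloor\le n$ indices. This cannot increase the distance. By the case already proved, the distance for $(n',d)$ has a limit, and that limit tends to $1$ as $L\to\infty$. ∎

## 6. Proof of Theorem 2

**(a)** We are in Regime I. By (F5), all moments of unit marginals of $Y$ are bounded. Hence, for a large fixed $r$,
$$\mathbb E[|Y|^4;|Y|^2>d]\le C_rN^rd^{2-r}=o(d),$$
which gives (A1). Moreover $|\mathbb EY^{\otimes k}|^2=\mathbb E(Y\cdot Y')^k\le C_kN^{k/2}$. So $|\kappa_3|^2\le CN^{3/2}$ and $|\kappa_4|\le CN=o(d)$.

By (F5), $|\phi(s)|\le(R/|s|)^{1/p}$ for a constant $R=R(p)$. Iterating the standard inequality $1-|\phi(2s)|^2\le4(1-|\phi(s)|^2)$ gives (A2). With $m=2pN$,
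$$\int|\phi|^m\le\int\min(1,R/|s|)^{2N}ds=2\operatorname{vol}\{|s|\le R\}\le(K/N)^{N/2}.$$
Thus (A3) holds for every $\eta$, and $S_d$ has a density. By continuity of translation in $L^1$, we can choose $\eta$ along the sequence so that $d_{TV}(S_d,S_d+\eta G)\to0$. Theorem 3 now proves (a).

**(b)** Let $V_k=X_kX_k^{\mathsf T}-I$. Its covariance operator $\Sigma$ on symmetric matrices is invertible, because $X_1$ has a density. We apply (a) to $Y=\Sigma^{-1/2}V_1$, with $N=n(n+1)/2$. We already know that $|\kappa_3|^2\le Cn^3$.

For a matching lower bound, consider the trilinear form
$$T(y_1,y_2,y_3)=\operatorname{tr}\big((\Sigma^{1/2}y_1)(\Sigma^{1/2}y_2)(\Sigma^{1/2}y_3)\big).$$
Centering in each of three independent variables is an $L^2$ contraction, so
$$|T|^2=\mathbb E(\operatorname{tr}V_1V_2V_3)^2\le\mathbb E\big[(X_1\cdot X_2)^2(X_2\cdot X_3)^2(X_3\cdot X_1)^2\big]\le\mathbb E(X_1\cdot X_2)^6\le Cn^3 .$$
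On the other hand, by Jensen's inequality,
$$\langle T,\kappa_3\rangle=\mathbb E\operatorname{tr}V_1^3=\mathbb E(|X_1|^2-1)^3-(n-1)\ge(n-1)^3-n .$$
By Cauchy–Schwarz, $|\kappa_3|^2\asymp n^3$, with universal constants.

Part (a) now shows that the distance tends to $0$ when $d/n^3\to\infty$, and stays away from both $0$ and $1$ when $d\asymp n^3$. When $d/n^3\to0$, pass to a principal submatrix as at the end of Section 5. Coordinate marginals of $X_1$ remain isotropic and log-concave, so the distance tends to $1$. Taking subsequences gives both equivalences. ∎
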